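\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[left=2.5cm,right=2.5cm,top=3.5cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Ran}{Ran}

\title[Cyclicity on the Fock space: a short proof]{A short proof of the cyclicity criterion for composition operators on the Fock space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bayart and Tapia-Garc\'ia determined which bounded composition operators on the Fock space $\F(\C^d)$ are cyclic. We give a short, self-contained proof of their theorem. Baire's theorem reduces the question to polynomials of bounded degree, where it is settled by computing eigenvectors. The proof contains no estimate of the iterates, and eigenvalues of modulus one need no separate treatment.
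\end{abstract}

\maketitle

\section{Introduction}

For $d\geq 1$, the Fock space $\F(\C^d)$ is the Hilbert space of entire functions $f$ on $\C^d$ with
\[\|f\|^2:=\frac{1}{(2\pi)^d}\int_{\C^d}|f(z)|^2e^{-|z|^2/2}\,dV(z)<\infty,\]
where $dV$ is Lebesgue measure. We shall use two standard facts about it: the polynomials form a dense subspace, and convergence in norm implies locally uniform convergence.

A holomorphic self-map $\varphi$ of $\C^d$ gives rise to the composition operator $C_\varphi f:=f\circ\varphi$. By a theorem of Carswell, MacCluer and Schuster \cite{CMS}, $C_\varphi$ is bounded on $\F(\C^d)$ exactly when $\varphi(z)=Az+b$, with $A\in\C^{d\times d}$ and $b\in\C^d$ such that
\begin{equation}\label{eq:bounded}
\|A\|\leq 1\qquad\text{and}\qquad \langle Ay,b\rangle=0\ \text{ whenever }|Ay|=|y|.
\end{equation}

A vector $x$ of a Banach space $X$ is \emph{cyclic} for a bounded operator $T$ if the vectors $Q(T)x$, where $Q$ runs over the polynomials in one variable, are dense in $X$. The operator is cyclic if it has such a vector. On the Fock space, the first results on cyclicity are due to Guo and Izuchi, and to Jiang, Prajitura and Zhao.

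\begin{theoremA}[{\cite[Theorem 4.2]{GI}}]
A bounded operator $C_{az+b}$ on $\F(\C)$ is cyclic exactly when $a$ is neither zero nor a root of unity.
\end{theoremA}

\begin{theoremB}[{\cite[Theorem 5.3]{JPZ}}]
For $A=\operatorname{diag}(e^{i\theta_1},\dots,e^{i\theta_d})$, the operator $C_{Az}$ is cyclic on $\F(\C^d)$ exactly when $\pi,\theta_1,\dots,\theta_d$ are linearly independent over $\Q$.
\end{theoremB}

The general case was settled by Bayart and Tapia-Garc\'ia. The purpose of this note is to give a simpler proof of their result.

\begin{theorem}[{\cite[Theorem 1.1]{BT}}]\label{thm:main}
Suppose that $\varphi(z)=Az+b$ and that $C_\varphi$ is bounded on $\F(\C^d)$. Let $\lambda=(\lambda_1,\dots,\lambda_{\hat d})$ list the eigenvalues of $A$ according to geometric multiplicity, that is, once for each Jordan block. Then $C_\varphi$ is cyclic if and only if
\begin{enumerate}[\upshape(i)]
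\item $A$ is invertible;
\item all Jordan blocks of $A$ have size $1$, except possibly one, which has size $2$;
\item $\lambda^\alpha\neq 1$ for every $\alpha\in\Z^{\hat d}\setminus\{0\}$.
\end{enumerate}
\end{theorem}

\begin{example}
For $\varphi(z)=(z_1/2+z_2/4,\ z_2/2,\ e^{i\theta}z_3)$ we have $\lambda=(1/2,e^{i\theta})$. Hence $C_\varphi$ is cyclic on $\F(\C^3)$ if and only if $\theta\notin\pi\Q$.
\end{example}

The long part of the proof in \cite{BT} is the sufficiency. There one splits off the unitary part of $A$, defines a vector by a series, and extracts a total family from its orbit by a double induction. This requires uniform estimates of the iterates, a partition lemma for multi-indices, Kronecker's theorem and a Vandermonde-type lemma. We use none of these. We show instead that cyclicity and conditions (i)--(iii) are both equivalent to the following property:
\begin{equation}\tag{S}\label{S}
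\text{for every }\mu\in\C,\qquad \dim\{f\in\C[z_1,\dots,z_d]:\ f\circ\varphi=\mu f\}\leq 1.
\end{equation}
The point is that the passage from \eqref{S} to cyclicity takes a few lines of Baire category. It produces a dense $G_\delta$ set of cyclic vectors but, unlike \cite{BT}, does not exhibit one.

Several ingredients come from earlier work. Jordan coordinates and Taylor projections at a fixed point are used in \cite{BT}. The closest work to ours is that of Bayart, Wang and Yao \cite{BWY}, who show that (i)--(iii) characterize the minimal commutant property of $C_\varphi$ when $A$ has spectral radius less than $1$. They also restrict $C_\varphi$ to polynomials of bounded degree. The quadratic eigenvectors of Section~\ref{sec:noncyclic} are, up to normalization, those in the proof of \cite[Theorem 3.1]{BWY}, and Proposition~\ref{prop:simple} is a version of \cite[Proposition 4.4]{BWY}. The same conditions on a matrix appear in the work of Ghioca and Hu \cite{GH} on Zariski dense orbits. Lemma~\ref{lem:baire} follows the usual proof of Birkhoff's transitivity theorem (see \cite[Chapter 1]{BM}), and we claim no novelty for it. It is also close in spirit to the Jordan theory of bitriangular operators of Davidson and Herrero \cite{DH}. Our contribution is the observation that this lemma replaces all the analysis in the proof of Theorem~\ref{thm:main}. Apart from \eqref{eq:bounded} and textbook facts, everything we use is proved below.

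Section~\ref{sec:prelim} contains two general lemmas and the choice of coordinates. Sufficiency is proved in Section~\ref{sec:cyclic} and necessity in Section~\ref{sec:noncyclic}. Section~\ref{sec:other} records what the same proof gives on other spaces.

\medskip

\noindent\textbf{Notation.} We write $\N=\{0,1,2,\dots\}$ and $x^\alpha=\prod_j x_j^{\alpha_j}$ for a tuple $x$ of numbers or functions. The space of polynomials on $\C^d$ of degree at most $N$ is denoted by $\PP_N$. It is invariant under $C_\varphi$ because $\varphi$ is affine.

\section{Preliminaries}\label{sec:prelim}

\subsection{Two general lemmas}

The first lemma is classical linear algebra.

\begin{lemma}\label{lem:finite}
An operator $T$ on a complex space $E$ of finite dimension $m\geq1$ is cyclic if and only if $\dim\ker(T-\mu I)\leq 1$ for every $\mu\in\C$. In that case its cyclic vectors are dense in $E$.
\end{lemma}

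\begin{proof}
If $x$ is cyclic, then $E=\C x+\Ran(T-\mu I)$, so $\dim\ker(T-\mu I)\leq 1$.

Conversely, suppose that all eigenspaces are lines. Then the Jordan blocks of $T$, of sizes $m_i$, have distinct eigenvalues $\mu_i$. Let $x$ be the sum of the last vectors of the Jordan chains. A nonzero polynomial $Q$ with $Q(T)x=0$ vanishes to order at least $m_i$ at each $\mu_i$, so it has degree at least $m$. Hence the polynomial function $y\mapsto\det(y,Ty,\dots,T^{m-1}y)$ does not vanish at $x$. It is therefore nonzero on a dense set, and every point of this set is cyclic.
\end{proof}

\begin{lemma}\label{lem:baire}
Let $T$ be a bounded operator on a Banach space $X$, and let $E_0\subset E_1\subset\cdots$ be finite-dimensional invariant subspaces with dense union. If every restriction $T|_{E_N}$ is cyclic, then the cyclic vectors of $T$ form a dense $G_\delta$ subset of $X$.
\end{lemma}

\begin{proof}
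The space $X$ is separable, so it has a countable base $(U_k)$ of nonempty open sets. The set of cyclic vectors of $T$ is the intersection of the open sets
\[G_k:=\{x\in X:\ Q(T)x\in U_k\text{ for some polynomial }Q\}.\]
By Baire's theorem, it suffices to show that $G_k$ meets every nonempty open set $W$. Choose $N$ such that $E_N$ meets both $W$ and $U_k$. By Lemma~\ref{lem:finite}, $W\cap E_N$ contains a cyclic vector $x$ of $T|_{E_N}$. The vectors $Q(T)x$ then fill $E_N$, so one of them lies in $U_k$. Thus $x\in G_k\cap W$.
\end{proof}

\subsection{Jordan coordinates}\label{sec:coordinates}

Let $\varphi(z)=Az+b$ satisfy \eqref{eq:bounded}. We first recall why $\varphi$ has a fixed point (see \cite[Lemma 5.2]{JPZ}). If $A^*y=y$, then $\langle Ay,y\rangle=|y|^2$, whence $|Ay-y|^2=|Ay|^2-|y|^2\leq 0$. So $Ay=y$, and $\langle y,b\rangle=0$ by \eqref{eq:bounded}. Therefore $b\in\ker(I-A^*)^\perp=\Ran(I-A)$. Fix $\xi$ with $(I-A)\xi=b$, so that
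\begin{equation}\label{eq:fixed}
\varphi(\xi+h)=\xi+Ah\qquad(h\in\C^d).
\end{equation}

By \eqref{eq:fixed}, $C_\varphi$ acts on the affine functions vanishing at $\xi$ through the matrix $A^T$, which has the same Jordan form as $A$. Choose a Jordan basis for this action. Its elements are affine coordinates on $\C^d$, so the monomials in them form a basis of the space of polynomials. Let $u_j,v_j,w_j,\dots$ be the chain belonging to the $j$-th block; its length is the size of the block. We have $u_j\circ\varphi=\lambda_ju_j$. If $\lambda_j\neq0$, we rescale the rest of the chain so that
\begin{equation}\label{eq:chain}
v_j\circ\varphi=\lambda_j(v_j+u_j),\qquad w_j\circ\varphi=\lambda_j(w_j+v_j),\qquad\dots
\end{equation}
With $u=(u_1,\dots,u_{\hat d})$, we have
\begin{equation}\label{eq:monomial}
u^\alpha\circ\varphi=\lambda^\alpha u^\alpha\qquad(\alpha\in\N^{\hat d}).
\end{equation}

\section{Cyclic composition operators}\label{sec:cyclic}

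\begin{proposition}\label{prop:simple}
Conditions \textup{(i)--(iii)} imply \eqref{S}.
\end{proposition}

\begin{proof}
By (i) and (iii), the numbers $\lambda^\alpha$, $\alpha\in\N^{\hat d}$, are pairwise distinct. If $A$ is diagonalizable, the monomials $u^\alpha$ form a basis of the polynomials, and \eqref{S} follows from \eqref{eq:monomial}.

Otherwise, by (ii), we may number the blocks so that the coordinates are $u_1,\dots,u_{d-1},v_1$. On the $\varphi$-invariant open set $\{u_1\neq 0\}$, replace the coordinate $v_1$ by $t:=v_1/u_1$. By \eqref{eq:chain},
\[t\circ\varphi=t+1.\]
Substituting $v_1=tu_1$, we can write any polynomial $f$ as a finite sum $\sum_\alpha u^\alpha p_\alpha(t)$, with uniquely determined polynomials $p_\alpha$ in one variable. The equation $f\circ\varphi=\mu f$ becomes
\[\lambda^\alpha p_\alpha(t+1)=\mu\, p_\alpha(t)\qquad\text{for all }\alpha.\]
If $p_\alpha\neq0$, comparing leading coefficients gives $\lambda^\alpha=\mu$. Then $p_\alpha$ is periodic, hence constant. Since at most one $\alpha$ satisfies $\lambda^\alpha=\mu$, the solutions $f$ are all multiples of a single monomial $u^\alpha$.
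\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: sufficiency]
By Proposition~\ref{prop:simple} and Lemma~\ref{lem:finite}, $C_\varphi$ is cyclic on each $\PP_N$. The polynomials are dense in $\F(\C^d)$, so Lemma~\ref{lem:baire} applies with $E_N=\PP_N$.
\end{proof}

\section{Non-cyclic composition operators}\label{sec:noncyclic}

\begin{proposition}\label{prop:taylor}
If $C_\varphi$ is cyclic, then \eqref{S} holds.
\end{proposition}

\begin{proof}
Let $P_Nf$ be the Taylor polynomial of order $N$ of $f$ at $\xi$. The map $P_N:\F(\C^d)\to\PP_N$ is onto, and it is continuous because locally uniform convergence implies convergence of derivatives. It commutes with $C_\varphi$, by \eqref{eq:fixed} and because substituting $Ah$ for $h$ preserves homogeneity of each degree. So if $f$ is cyclic, the vectors
\[Q(C_\varphi)P_Nf=P_NQ(C_\varphi)f\]
are dense in $\PP_N$, that is, $C_\varphi$ is cyclic on $\PP_N$. By Lemma~\ref{lem:finite}, its eigenspaces in $\PP_N$ are lines. Any two polynomials lie in a common $\PP_N$, and \eqref{S} follows.
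\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: necessity]
Suppose that one of (i)--(iii) fails. By Proposition~\ref{prop:taylor}, it is enough to find two linearly independent polynomial eigenvectors with the same eigenvalue. In each case below, independence is clear because the functions $u_j,v_j,w_j$ are coordinates.

If (i) fails, then some $\lambda_j$ is zero, and $u_j$ and $u_j^2$ both have eigenvalue $0$. From now on assume that $A$ is invertible, so that \eqref{eq:chain} holds for every block.

If (ii) fails, there are two possibilities. If two blocks, say the first two, have size at least $2$, then $u_1u_2$ and $u_1v_2-u_2v_1$ both have eigenvalue $\lambda_1\lambda_2$, since
\[u_1(v_2+u_2)-u_2(v_1+u_1)=u_1v_2-u_2v_1.\]
If one block, say the first, has size at least $3$, then $u_1^2$ and $v_1^2-u_1v_1-2u_1w_1$ both have eigenvalue $\lambda_1^2$, since
\[(v_1+u_1)^2-u_1(v_1+u_1)-2u_1(w_1+v_1)=v_1^2-u_1v_1-2u_1w_1.\]

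If (iii) fails, then $\lambda^\alpha=1$ for some $\alpha\neq0$. Write $\alpha=\beta-\gamma$ with $\beta,\gamma\in\N^{\hat d}$. By \eqref{eq:monomial}, the distinct monomials $u^\beta$ and $u^\gamma$ both have eigenvalue $\lambda^\beta=\lambda^\gamma$.
\end{proof}

\section{Other spaces of holomorphic functions}\label{sec:other}

Condition \eqref{eq:bounded} served only to find the fixed point $\xi$, and the Fock norm entered only through the two facts recalled in the introduction. The same proof therefore gives the following statement.

\begin{theorem}
Let $X$ be a Banach space of holomorphic functions on a domain $\Omega\subset\C^d$. Assume that the polynomials form a dense subspace of $X$ and that convergence in $X$ implies locally uniform convergence. Let $\varphi(z)=Az+b$ be a self-map of $\Omega$ with a fixed point in $\Omega$, such that $C_\varphi$ is bounded on $X$. Then $C_\varphi$ is cyclic on $X$ if and only if $A$ satisfies \textup{(i)--(iii)}. In that case the cyclic vectors form a dense $G_\delta$ subset of $X$.
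\end{theorem}

For $1\leq p<\infty$, this covers the $L^p$ Fock spaces and the Hardy and Bergman spaces of exponent $p$ on the ball and on the polydisc.

\begin{thebibliography}{99}

\bibitem{BM} F. Bayart and \'E. Matheron. Dynamics of linear operators. Cambridge Tracts in Mathematics 179, Cambridge University Press, 2009.

\bibitem{BT} F. Bayart and S. Tapia-Garc\'ia. Cyclicity of composition operators on the Fock space. J. Operator Theory 92(2) (2024), 549--577. Numbering as in arXiv:2205.11066.

\bibitem{BWY} F. Bayart, M. Wang and X. Yao. Commutants of composition operators on function spaces of several complex variables. Preprint (2026), arXiv:2608.00448.

\bibitem{CMS} B. Carswell, B. MacCluer and A. Schuster. Composition operators on the Fock space. Acta Sci. Math. (Szeged) 69 (2003), 871--887.

\bibitem{DH} K. R. Davidson and D. A. Herrero. The Jordan form of a bitriangular operator. J. Funct. Anal. 94 (1990), 27--73.

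\bibitem{GH} D. Ghioca and F. Hu. Density of orbits of endomorphisms of commutative linear algebraic groups. arXiv:1803.03928 (2018).

\bibitem{GI} K. Guo and K. Izuchi. Composition operators on Fock type spaces. Acta Sci. Math. (Szeged) 74 (2008), 807--828.

\bibitem{JPZ} L. Jiang, G. Prajitura and R. Zhao. Some characterizations for composition operators on the Fock spaces. J. Math. Anal. Appl. 455 (2017), 1204--1220.

\end{thebibliography}

\end{document}
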